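\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Hm}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Dimensions of pinched attractors\\ from a one-sided Lipschitz estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gr\"oger and J\"ager that the strange
non-chaotic attractor of Grebogi, Ott, Pelikan and Yorke has Hausdorff dimension
one, infinite length and a rectifiable physical measure. In the fibre coordinate
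$1/x$ the system contracts on average, regardless of the position in the fibre.
This yields a one-sided Lipschitz estimate from which all assertions follow. The
proof covers the whole class of pinched skew products treated by Gr\"oger and
J\"ager, and for the original model it needs only $\kappa>2$ instead of large
$\kappa$.
\end{abstract}

\section{Introduction}

The standard example of a system with a strange non-chaotic attractor, which
goes back to Grebogi, Ott, Pelikan and Yorke \cite{GOPY}, is the pinched skew
product
\begin{equation}\label{e.gopy}
F_\kappa:\T^1\times[0,1]\to\T^1\times[0,1],\qquad
F_\kappa(\theta,x)=\big(\theta+\rho,\ \tanh(\kappa x)\,|\sin\pi\theta|\big),
\end{equation}
with $\rho$ irrational. The attractor is the graph $\Phi^+$ of the function
$\varphi^+$ that bounds $\bigcap_n F_\kappa^n(\T^1\times[0,1])$ from above. This
function vanishes on a dense set, and Keller \cite{K} proved that for $\kappa>2$
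it is positive almost everywhere and attracts almost every orbit. Lifting
Lebesgue measure to $\Phi^+$ gives the physical measure $\mu_{\varphi^+}$.

Ding, Grebogi and Ott \cite{DGO} predicted box dimension two and information
dimension one. For Diophantine $\rho$ and sufficiently large $\kappa$, the first
prediction follows from work of J\"ager \cite{J}. The second was proved by
Gr\"oger and J\"ager \cite{GJ}, whose main results are the following two theorems
for large $\kappa$. We prove them by a simpler argument, which works in Keller's
whole parameter range.

\begin{thm}\label{t.graph}
Let $\rho$ be Diophantine and $\kappa>2$. Then $\Phi^+$ has Hausdorff dimension
one and infinite one-dimensional Hausdorff measure.
\end{thm}

\begin{thm}\label{t.measure}
Let $\rho$ be Diophantine and $\kappa>2$. Then $\mu_{\varphi^+}$ is
$1$-rectifiable and exact dimensional, and its pointwise and information
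dimensions equal one.
\end{thm}

\begin{rem}
The results of \cite{GJ} hold for a class $\mathcal T^*$ of maps over rotations
of $\T^D$, and our proof covers this class too (Corollary~\ref{c.final}). It also
settles two points left open there. For the $D$-dimensional version of
\eqref{e.gopy}, the $D$-dimensional Hausdorff measure of $\Phi^+$ is finite for
every $D\geq2$, as conjectured in \cite[Remark 1.2]{GJ}. For $D=1$, the set
$\Phi^+$ is not countably rectifiable (Proposition~\ref{p.sigma}).
\end{rem}

The proof in \cite{GJ} builds on \cite{J}. It cuts orbits into blocks in order to
bound the time spent outside a contracting region, deduces three estimates for
the iterates of the line $\T^1\times\{1\}$, and obtains infinite length by an
inductive selection of peaks of these curves. The later work \cite{RFJ} on
pinched systems relies on the same estimates, and the extensions to invertible
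systems \cite{FGJ,FW} use multiscale analysis. Here the block decomposition is
replaced by a telescoping product, and the selection of peaks by an intermediate
value argument. We need no Lipschitz bounds or convergence rates for the
approximating curves.

Several ingredients have earlier sources. The plan of splitting $\Phi^+$ into
Lipschitz graphs and a part over a zero-dimensional set is that of \cite{GJ}. The
count of close returns in Lemma~\ref{l.products} and the choice of good times in
Lemma~\ref{l.left} are variants of arguments in \cite[Lemma 3.3]{J}. The
substitution $1/x$ is the classical linearisation of the Beverton--Holt map.
Backward Birkhoff averages of the forcing describe the zeros of invariant graphs
in \cite{KO}, and backward orbits on the graph itself are compared in \cite{FW}.
Our function $Q$ is a tempered bound of the kind used in Pesin theory. The proofs
below quote no result from these papers.

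Section~\ref{s.outline} explains the idea, Section~\ref{s.estimates} proves the
one-sided estimate, and Section~\ref{s.dimensions} draws the conclusions.

\section{Preliminaries}

\subsection{Pinched skew products}

Let $I=[0,1]$, and let $\|\theta\|$ be the Euclidean distance from
$\theta\in\T^D=\R^D/\Z^D$ to $0$. Throughout, the rotation by $\rho\in\T^D$ is
irrational (that is, minimal) and \emph{Diophantine}: for some $c>0$ and $d>1$,
\begin{equation}\label{e.dio}
\|n\rho\|\geq c\,n^{-d}\qquad(n\geq1).
\end{equation}
By Weyl's theorem, the Birkhoff averages of a Riemann integrable function under a
minimal rotation converge uniformly to its integral.

A \emph{pinched skew product} is a continuous map
$T(\theta,x)=(\theta+\rho,T_\theta(x))$ of $\T^D\times I$ whose fibre maps
$T_\theta$ are non-decreasing and fix $0$, and one of which vanishes identically.
After a translation, $T_0\equiv0$. The continuous functions
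\[
\varphi_0=1,\qquad
\varphi_n(\theta)=T_{\theta-\rho}\big(\varphi_{n-1}(\theta-\rho)\big)
\]
decrease to the \emph{upper bounding graph} $\varphi^+$. Hence $\varphi^+$ is
upper semicontinuous, satisfies
$\varphi^+(\theta+\rho)=T_\theta(\varphi^+(\theta))$, and vanishes on the dense
set $\{k\rho\mid k\geq1\}$. We write $\Phi^+$ for its graph and $\mu_{\varphi^+}$
for the image of Lebesgue measure under
$\theta\mapsto(\theta,\varphi^+(\theta))$.

\subsection{Dimensions and rectifiability}\label{s.facts}

We denote Hausdorff measures by $\Hm^u$ and Hausdorff dimension by $D_H$. The
latter is countably stable and is not increased by Lipschitz maps. By the area
formula \cite[Chapter 3]{EG}, the graph $\Gamma$ of an $L$-Lipschitz function on a
Borel set $S\subseteq\T^D$ satisfies
\begin{equation}\label{e.area}
\Hm^D(\Gamma)\leq C_D\,(1+L)\,\Leb(S).
\end{equation}
A set is \emph{countably $D$-rectifiable} if countably many Lipschitz images of
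subsets of $\R^D$ cover it up to an $\Hm^D$-null set. A measure is
\emph{$D$-rectifiable} if it is absolutely continuous with respect to the
restriction of $\Hm^D$ to such a set.

A Borel probability measure $\mu$ on $\T^D\times I$ is \emph{exact dimensional}
with \emph{pointwise dimension} $u$ if $\log\mu(B_r(z))/\log r\to u$ as $r\to0$
for $\mu$-almost every $z$. In that case the \emph{information dimension}
$\lim_{r\to0}\int\log\mu(B_r(z))\,d\mu(z)/\log r$ exists and also equals $u$
\cite{C}.

\section{Outline of the strategy}\label{s.outline}

The fibre maps of \eqref{e.gopy} can expand near $x=0$ and contract further up,
so it seems necessary to know where an orbit spends its time. A change of
coordinate removes this need. Put $G(\theta)=\kappa|\sin\pi\theta|$. In terms of
$v=1/x$, the fibre map is
\[
v\ \mapsto\ \kappa\coth(\kappa/v)/G(\theta).
\]
It lies below the affine map $(v+\kappa)/G(\theta)$, and its slope is at most
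$1/G(\theta)$ \emph{for all $v$}. Thus both the size of $1/\varphi^+$ and the
contraction along $\Phi^+$ are governed by products of $1/G$ along the rotation.
Since $\int\log G=\log(\kappa/2)>0$, these products decay exponentially, up to a
factor $Q(\theta)$ that records the closest approaches of the orbit to $0$.
Summing a geometric series then gives
\[
\varphi^+(\theta')\leq\varphi^+(\theta)+C\,Q(\theta)^p\,\|\theta-\theta'\|.
\]
In particular, $\varphi^+$ is Lipschitz on each set $\{Q\leq t\}$, which
determines the dimensions. Moreover, no condition is imposed on $\theta'$. This
allows us to exclude jumps of $\varphi^+$ at every point, and since the zeros are
dense, the length must be infinite.

\section{Estimates on the upper bounding graph}\label{s.estimates}

To treat $\mathcal T^*$ at the same time, we allow a general weight $V(x)$ in
place of $1/x$. Call a pinched skew product \emph{admissible with exponent $p$} if
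there are a Riemann integrable function $G:\T^D\to[0,\infty)$, a lower
semicontinuous function $V:I\to[1,\infty]$ that is infinite exactly at $0$, and
constants $\beta,c_0,A>0$ and $0<s\leq p$, such that
\begin{equation}\label{e.base}
|T_\theta(x)-T_{\theta'}(x)|\leq\beta\|\theta-\theta'\|,\qquad
G(\theta)\geq c_0\|\theta\|,\qquad \int\log G\,d\theta>0,
\end{equation}
and such that for $\theta\neq0$ and $0<x\leq y\leq1$,
\begin{align}
V(T_\theta(x))&\leq\frac{V(x)+A}{G(\theta)},\label{e.size}\\
T_\theta(y)-T_\theta(x)&\leq
G(\theta)^{-s}\left(\frac{V(x)}{V(T_\theta(x))}\right)^{p}(y-x).\label{e.slope}
\end{align}

As in \cite[Example 4.1]{GJ}, extend \eqref{e.gopy} to $\T^D\times I$ by giving
$F_\kappa$ the fibre maps $g(\theta)\tanh(\kappa x)$, where
$g(\theta)=\frac1D\sum_{i=1}^D|\sin\pi\theta_i|$.

\begin{lem}\label{l.gopy}
For all $D\geq1$ and $\kappa>2$, the map $F_\kappa$ is admissible with exponent
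$3/2$.
\end{lem}

\begin{proof}
Take $V(x)=1/x$ and $G=\kappa g$. Then \eqref{e.base} holds, since $g$ is
$\pi$-Lipschitz, $g(\theta)\geq2\|\theta\|/D$, and $\int\log g\geq-\log2$ by
concavity of the logarithm. Put $t=\kappa x$. The inequality $\coth t\leq1+1/t$
gives \eqref{e.size} with $A=\kappa$. Since $\tanh t\leq t\leq\sinh t$, the number
$u=\tanh(t)/t$ satisfies $1/\cosh t\leq u\leq1$. As $T_\theta(x)/x=G(\theta)u$, we
get
\[
T_\theta'(x)=\frac{G(\theta)}{\cosh^2t}\leq G(\theta)\,u^{3/2}
=G(\theta)^{-1/2}\left(\frac{T_\theta(x)}{x}\right)^{3/2}.
\]
By concavity of $T_\theta$, this gives \eqref{e.slope} with $s=1/2$ and $p=3/2$.
\end{proof}

The next lemma is not needed for Theorems~\ref{t.graph} and~\ref{t.measure}. By
definition \cite[Section 4]{GJ}, each $T\in\mathcal T^*$ is a pinched skew product
that is uniformly Lipschitz in $\theta$ and has the following properties, for some
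$\alpha>2$, $\gamma>0$, $L_0,b\in(0,1)$, an integer $m>22(1+1/\gamma)$ and
$a\geq(m+1)^d$:
\begin{itemize}
\item[(a)] $T_\theta$ is $\alpha$-Lipschitz on $I$ and
$\alpha^{-\gamma}$-Lipschitz on $[L_0,1]$;
\item[(b)] $\|n\rho\|>b$ for $1\leq n<m$;
\item[(c)] $T_\theta(x)\geq\min\{L_0,ax\}\cdot\min\{1,2\|\theta\|/b\}$.
\end{itemize}

\begin{lem}\label{l.class}
Every $T\in\mathcal T^*$ is admissible with an exponent
$p\leq\frac32\log_a\alpha$.
\end{lem}

\begin{proof}
Replace $\gamma$ by $\min\{\gamma,1/2\}$. Then (a) still holds, and
$\sigma:=\gamma/(1+\gamma)>2/m$. Let $U(x)$ and $W(\theta)$ be the least
non-negative integers with $a^{U(x)}x\geq L_0$ and
$a^{W(\theta)}\|\theta\|\geq b/2$, where $U(0)=W(0)=\infty$. Put
\[
V=a^{U},\qquad G=a^{\sigma-W},\qquad s=p=(1+\gamma)\log_a\alpha .
\]
Then $V$ is lower semicontinuous, $G$ is Riemann integrable, and
$G(\theta)\geq\min\{1,2\|\theta\|/(ab)\}$. By (b), the ball $B_{b/2}(0)$ has $m$
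disjoint translates, so
\[
\int W\,d\theta=\sum_{i\geq0}\Leb\big(B_{a^{-i}b/2}(0)\big)
\leq\frac1m\sum_{i\geq0}a^{-i}\leq\frac2m<\sigma .
\]
This proves \eqref{e.base}. Let $\chi=1$ if $x<L_0$ and $\chi=0$ otherwise. The
two factors in (c) are at least $L_0a^{\chi-U(x)}$ and $a^{-W(\theta)}$.
Hence\footnote{The first inequality has the form of Lindley's recursion for a
queue with one server.}
\[
U(T_\theta(x))\leq U(x)-\chi+W(\theta),\qquad\text{that is,}\qquad
G(\theta)V(T_\theta(x))\leq a^{\sigma-\chi}\,V(x).
\]
Since $V(x)=1$ when $\chi=0$, this gives \eqref{e.size} with $A=a$. It also shows
that the coefficient of $y-x$ in \eqref{e.slope} is at least
$a^{p(\chi-\sigma)}=\alpha^{(1+\gamma)\chi-\gamma}$. By (a), this number is a
Lipschitz constant for $T_\theta$ on $[x,1]$.
\end{proof}

From now on $T$ is admissible with exponent $p$, and $C$ denotes constants that
depend only on $T$ and the data above. Set
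\[
\eta=\frac14\int\log G\,d\theta,\qquad \eps=\frac{s\eta}{p}\leq\eta,\qquad
Q(\theta)=\sup_{k\geq1}\frac{e^{-\eps k}}{\|\theta-k\rho\|}\in(0,\infty].
\]

\begin{prop}\label{p.main}
If $Q(\theta)<\infty$, then $\varphi^+(\theta)>0$ and
\begin{equation}\label{e.main}
\varphi^+(\theta')\leq\varphi^+(\theta)+C\,Q(\theta)^p\,\|\theta-\theta'\|
\qquad\text{for all }\theta'\in\T^D.
\end{equation}
\end{prop}

The proof needs one lemma, which concerns only the rotation. Let
\[
\Pi_n(\theta)=\prod_{k=1}^n\frac1{G(\theta-k\rho)},\qquad
\delta_n(\theta)=\min_{1\leq k\leq n}\|\theta-k\rho\|.
\]

\begin{lem}\label{l.products}
If $Q(\theta)<\infty$, then $\Pi_n(\theta)\leq Ce^{-\eta n}Q(\theta)$ for all
$n\geq1$.
\end{lem}

\begin{proof}
Let $N(t)$ be the number of $k\in\{1,\dots,n\}$ with $G(\theta-k\rho)<t$. For
every $r>0$,
\[
\log\Pi_n(\theta)=-\sum_{k=1}^n\log\max\{G(\theta-k\rho),r\}
+\int_0^rN(t)\,\frac{dt}{t}.
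\]
Two indices $k\neq l$ counted by $N(t)$ satisfy $\|(k-l)\rho\|<2t/c_0$, so
\eqref{e.dio} gives $N(t)\leq1+Cnt^{1/d}$. Also $N(t)=0$ for
$t\leq c_0\delta_n(\theta)$. Thus we can fix $r$, independently of $n$ and
$\theta$, so small that the integral is at most
$\log(1/\delta_n(\theta))+\eta n+C$. The function $\log\max\{G,r\}$ is Riemann
integrable with integral at least $4\eta$, so by Weyl's theorem the first term is
at most $-3\eta n+C$. Hence $\Pi_n(\theta)\leq Ce^{-2\eta n}/\delta_n(\theta)$.
Finally, $1/\delta_n(\theta)\leq e^{\eps n}Q(\theta)\leq e^{\eta n}Q(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
Iterating \eqref{e.size} gives
$V(\varphi_n(\theta))\leq A\sum_{j=1}^n\Pi_j(\theta)+V(1)\Pi_n(\theta)$. By
Lemma~\ref{l.products} and lower semicontinuity of $V$,
\begin{equation}\label{e.height}
V(\varphi^+(\theta))\leq A\sum_{j\geq1}\Pi_j(\theta)\leq C\,Q(\theta).
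\end{equation}
In particular $\varphi^+(\theta)>0$. Put $x_k=\varphi^+(\theta-k\rho)$ for
$k\geq0$. We have $Q(\theta-k\rho)\leq e^{\eps k}Q(\theta)$ and
$\Pi_k(\theta)\Pi_j(\theta-k\rho)=\Pi_{k+j}(\theta)$. So \eqref{e.height} at the
point $\theta-k\rho$ gives
\[
V(x_k)\leq Ce^{\eps k}Q(\theta),\qquad
\Pi_k(\theta)V(x_k)\leq A\sum_{j>k}\Pi_j(\theta)\leq Ce^{-\eta k}Q(\theta).
\]

Now let $\Delta_k=\max\{0,\varphi^+(\theta'-k\rho)-x_k\}\in[0,1]$. By invariance
of $\varphi^+$, monotonicity of the fibre maps, \eqref{e.slope} and
\eqref{e.base},
\[
\Delta_{k-1}\leq\lambda_k\Delta_k+\beta\|\theta-\theta'\|,\qquad\text{where}\quad
\lambda_k=G(\theta-k\rho)^{-s}\left(\frac{V(x_k)}{V(x_{k-1})}\right)^p.
\]
The product $\Lambda_k=\lambda_1\cdots\lambda_k$ (with $\Lambda_0=1$) telescopes.
Since $V(x_0)\geq1$ and $s\eta=p\eps$,
\[
\Lambda_k\leq\big(\Pi_k(\theta)V(x_k)\big)^s\,V(x_k)^{p-s}
\leq Ce^{-s\eps k}Q(\theta)^p .
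\]
Letting $n\to\infty$ in
$\Delta_0\leq\Lambda_n+\beta\|\theta-\theta'\|\sum_{k=0}^{n-1}\Lambda_k$ proves
\eqref{e.main}.
\end{proof}

\section{Dimensions of the graph and of its physical measure}\label{s.dimensions}

Let $E=\{Q=\infty\}$, and let $\Omega_t=\{Q\leq t\}$ for $t\geq1$. Using
\eqref{e.main} in both directions, we see that $\varphi^+$ is $Ct^p$-Lipschitz on
$\Omega_t$. By the definition of $Q$,
\begin{equation}\label{e.cover}
E\ \subseteq\ \T^D\setminus\Omega_t\ =\ \bigcup_{k\geq1}B_{r_k}(k\rho),
\qquad r_k=e^{-\eps k}/t .
\end{equation}

\begin{thm}\label{t.dim}
We have $D_H(E)=0$, $D_H(E\times I)\leq1$ and $D_H(\Phi^+)=D$.
\end{thm}

\begin{proof}
For every $u>0$ we have $\sum_kr_k^u\to0$ as $t\to\infty$, so $\Hm^u(E)=0$ by
\eqref{e.cover}. Each set $B_{r_k}(k\rho)\times I$ is covered by at most $2/r_k$
sets of diameter at most $3r_k$, so likewise $\Hm^{1+u}(E\times I)=0$. Outside
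$E\times I$, the set $\Phi^+$ is the union of the Lipschitz graphs over
$\Omega_1,\Omega_2,\dots$. Hence $D_H(\Phi^+)\leq D$. Equality holds because
$\Phi^+$ projects onto $\T^D$.
\end{proof}

\begin{prop}\label{p.finite}
If $D\geq2$ and $D>p$, then $\Hm^D(\Phi^+)<\infty$.
\end{prop}

\begin{proof}
The set $E\times I$ is $\Hm^D$-null, and
$\Leb(\T^D\setminus\Omega_t)\leq Ct^{-D}$ by \eqref{e.cover}. Applying
\eqref{e.area} to $\Omega_1$ and to the sets
$\Omega_{2^{j+1}}\setminus\Omega_{2^j}$ gives
$\Hm^D(\Phi^+)\leq C\sum_{j\geq0}2^{j(p-D)}<\infty$.
\end{proof}

For $D=1$ we regard $\varphi^+$ as a periodic function on $\R$. We first show that
it never jumps upwards, even at points of $E$.

\begin{lem}\label{l.left}
If $D=1$, then $\varphi^+(\theta)\leq\limsup_{\xi\uparrow\theta}\varphi^+(\xi)$
for every $\theta$.
\end{lem}

\begin{proof}
We may assume $\varphi^+(\theta)>0$. Then $\theta$ is none of the points $k\rho$,
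$k\geq1$, so the numbers $\delta_n=\delta_n(\theta)$ are positive. They tend to
$0$, so $\delta_{n+1}<\delta_n$ for infinitely many $n$, and we consider only such
$n$. Both $(n+1)\rho$ and one of $\rho,\dots,n\rho$ lie within $\delta_n$ of
$\theta$. Therefore $2\delta_n\geq cn^{-d}$ by \eqref{e.dio}.

The arcs $B_{e^{-\eps k}}(k\rho)$ with $k>n$ have total length less than
$\ell_n:=3\sum_{k>n}e^{-\eps k}$, so some $\xi_n\in(\theta-\ell_n,\theta)$ avoids
them all. For large $n$ we have $\ell_n\leq\delta_n/2$, and thus
$\|\xi_n-k\rho\|\geq\delta_n/2$ for $1\leq k\leq n$. Hence
$Q(\xi_n)\leq\max\{1,2/\delta_n\}\leq Cn^d$, and \eqref{e.main} gives
\[
\varphi^+(\theta)\leq\varphi^+(\xi_n)+Cn^{dp}e^{-\eps n}.
\]
Now let $n\to\infty$.
\end{proof}

\begin{prop}\label{p.infinite}
Let $D=1$. If $0<y<\varphi^+(\theta)$ and $h>0$, then $\varphi^+$ takes the value
$y$ in $(\theta-h,\theta)$. Consequently $\Hm^1(\Phi^+)=\infty$.
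\end{prop}

\begin{proof}
Choose a zero $z\in(\theta-h,\theta)$ of $\varphi^+$. By upper semicontinuity
there is a least $\xi\in[z,\theta]$ with $\varphi^+(\xi)\geq y$. Then $\xi>z$ and
$\varphi^+<y$ on $[z,\xi)$. Lemma~\ref{l.left} gives $\varphi^+(\xi)=y$, and in
particular $\xi\neq\theta$.

Now fix $\theta\notin E$, so that $\varphi^+(\theta)>0$. The part of $\Phi^+$ over
$(\theta-h,\theta)$ has $\Hm^1$-measure at least $\varphi^+(\theta)$, because its
projection to $I$ contains $(0,\varphi^+(\theta))$. As $h\to0$, these Borel sets
decrease to the empty set. This is impossible if $\Hm^1(\Phi^+)$ is finite.
\end{proof}

\begin{thm}\label{t.rect}
The measure $\mu_{\varphi^+}$ is $D$-rectifiable and exact dimensional, and its
pointwise and information dimensions equal $D$.
\end{thm}

\begin{proof}
Since $\Leb(E)=0$, the measure is carried by the Lipschitz graphs over
$\Omega_1,\Omega_2,\dots$. It vanishes on $\Hm^D$-null sets, as these project to
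Lebesgue null sets. So it is $D$-rectifiable. Almost every $\theta$ belongs to
some $\Omega_t$ and is a Lebesgue density point of it. If $L$ is a Lipschitz
constant for $\varphi^+$ on $\Omega_t$, then
\[
\Leb\big(\Omega_t\cap B_{r/(1+L)}(\theta)\big)\ \leq\
\mu_{\varphi^+}\big(B_r(\theta,\varphi^+(\theta))\big)\ \leq\
\Leb\big(B_r(\theta)\big).
\]
Both bounds are comparable to $r^D$ as $r\to0$. Thus the pointwise dimension is
$D$ almost everywhere, and the information dimension is $D$ by
Section~\ref{s.facts}.
\end{proof}

The following summary contains Theorems~\ref{t.graph} and~\ref{t.measure}.

\begin{cor}\label{c.final}
Let $T=F_\kappa$ with $\kappa>2$, or let $T\in\mathcal T^*$. Then
\begin{itemize}
\item $D_H(\Phi^+)=D$, and the zero set of $\varphi^+$ has Hausdorff dimension
$0$;
\item $\Hm^1(\Phi^+)=\infty$ if $D=1$;
\item $\Hm^D(\Phi^+)<\infty$ if $D\geq2$ and either $T=F_\kappa$, or
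$T\in\mathcal T^*$ and $D>m^2\log(\alpha/a)$;\footnote{The last condition is that
of \cite[Proposition 5.3]{GJ}, whose proof also assumes $D>1$.}
\item $\mu_{\varphi^+}$ is $D$-rectifiable and exact dimensional, with pointwise
and information dimension $D$.
\end{itemize}
\end{cor}

\begin{proof}
The map is admissible by Lemma~\ref{l.gopy} or~\ref{l.class}, and the zeros of
$\varphi^+$ lie in $E$ by Proposition~\ref{p.main}. It remains to check that $p<D$
in the third item. For $F_\kappa$ we have $p=3/2$. For $T\in\mathcal T^*$ we have
$\log a>1$ and $m>22$, so $p\leq\frac32\log_a\alpha<\frac32(1+D/m^2)<D$.
\end{proof}

We end with two further consequences of Proposition~\ref{p.infinite} for $D=1$.
First, the closure of $\Phi^+$ is the whole region
$\{0\leq x\leq\varphi^+(\theta)\}$, which has positive area. So $\Phi^+$ has box
dimension two, and for \eqref{e.gopy} the result of \cite{J} extends to all
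$\kappa>2$. Second, the question raised after \cite[Theorem 5.5]{GJ} has a
negative answer.

\begin{prop}\label{p.sigma}
If $D=1$, then $\Hm^1$ is not $\sigma$-finite on $\Phi^+$. In particular, $\Phi^+$
is not countably $1$-rectifiable.
\end{prop}

\begin{proof}
Let $0<y<\sup\varphi^+$, and let $K$ be the closure of $\{\varphi^+>y\}$. By upper
semicontinuity, $\varphi^+\geq y$ on $K$, and the sets
$K\cap\{\varphi^+<y+1/n\}$ are open in $K$. By Proposition~\ref{p.infinite},
applied to levels slightly above $y$, they are dense in $K$ and $K$ has no isolated
points. Baire's theorem now shows that $\{\varphi^+=y\}$ is uncountable. On the
other hand, a set of finite $\Hm^1$-measure meets almost every horizontal line in a
finite set \cite[Theorem 7.7]{M}. A countable union of such sets therefore meets
almost every horizontal line in a countable set.
\end{proof}

\end{document}
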